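# Attaching handlebodies by straightening and slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lackenby's theorem on attaching handlebodies to a simple 3-manifold. It rests on one estimate: straighten a planar surface into geodesic triangles, then cut it along a well-chosen level of a collar of the boundary. The method also lowers the length bound for exceptional curves on a boundary component of genus g from about 4πg to about 4π log(4g).

## 1. Introduction

A compact connected orientable 3-manifold is *simple* if it is irreducible, atoroidal and acylindrical, with incompressible boundary. As usual, the 3-ball is excluded.

**Theorem 1** (Lackenby [14]). *Let M be a simple 3-manifold with non-empty boundary. There is a finite set 𝒞 of essential simple closed curves on ∂M with the following property. Let H be a union of handlebodies, and let φ: ∂M → ∂H be a homeomorphism sending no curve of 𝒞 to the boundary of a disc in H. Then $N=M\cup_\varphi H$ is irreducible, atoroidal, word hyperbolic and not Seifert fibred. Each component of H is π₁-injective in N, so π₁N is infinite.*

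By Thurston's hyperbolisation theorem [16], M minus its boundary tori has a complete finite-volume hyperbolic metric with totally geodesic boundary. So each boundary component of genus at least 2 is a hyperbolic surface. Each torus inherits a flat metric from its cusp, which we scale so that its shortest closed geodesic has length 1. *Length* on ∂M refers to these metrics, and curves in 𝒞 are counted up to isotopy.

Lackenby also showed [14, Theorem 2] that 𝒞 can be taken to consist of the simple closed geodesics of length at most $\Lambda_g$ on each component of genus g, where

$$\Lambda_1=2\pi,\qquad \Lambda_g=\frac{4\pi}{\left(\frac{g+1}{g-1}\right)^{1/4}-\left(\frac{g+1}{g-1}\right)^{-1/4}}\sim 4\pi g .$$

We recover this and improve it. Put $R_2=1.72$ and $R_g=\log(4g)$ for g ≥ 3, and set

$$L_1=2\pi,\qquad L_g=\frac{4\pi R_g}{1-e^{-2R_g}}\quad(g\ge2).$$

**Theorem 2.** *In Theorem 1, one may take 𝒞 to consist of the simple closed geodesics of length at most $L_g$ on each boundary component of genus g. We have $L_g<\Lambda_g$ for every g ≥ 2. A component of genus g carries $O(g^{4\pi+1})$ such curves, with an absolute implied constant.*

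### Previous work

When ∂M consists of tori, Theorem 1 follows from the Gromov–Thurston 2π theorem [4]. Agol [1] and Lackenby [13] improved 2π to 6 in that case.

The only direct proof of the general case that I know is in [14]. Following Hass, Wang and Zhou [10], it makes a singular planar surface incompressible and boundary-incompressible, and replaces it by a least-area surface. It then shows that the boundary of this surface has an embedded collar, and estimates the area of the collar by curvature comparison. Word hyperbolicity requires a further analysis of how a closed geodesic meets the collars and cusps.

Later theorems give other routes to parts of the statement. The Dehn filling theorem for relatively hyperbolic groups, due to Osin [17] and Groves–Manning [9], gives the group-theoretic conclusions for sufficiently long fillings. Perelman's geometrisation theorem derives word hyperbolicity from the topological conclusions. Both routes place the work in a much harder theorem. In a related direction, Kelln and Manning [12] use curvature bounds for warped products to cone off geodesic boundary components of large injectivity radius.

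### What is new

Here injectivity, word hyperbolicity and irreducibility all come from Lemma 3 below. That lemma does not require the surface to be incompressible, minimal or pleated, and we never need the preimage of a collar to be a collar. We simply cut along a level surface and count curves. For Theorem 1, any collar of ∂M will do, and cusps and geodesic boundary are treated together. Theorem 2 comes from choosing a collar of variable width.

Straightening goes back to Gromov and Thurston [18, Chapter 6]. Comparing the area of a planar surface with the lengths of its boundary curves is the strategy of [1, 10, 13, 14]. Lemma 5 is Claim 7 of [14], which we reprove by a shorter form of the same exchange argument. The disjoint shadows in Section 5 are Basmajian's idea [2].

Besides the hyperbolic metric on M, the proof of Theorem 1 uses two standard inputs, both also used in [14]:

* Classical 3-manifold topology, chiefly Dehn's lemma and the loop theorem [11].
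* Gromov's criterion: a closed Riemannian manifold has word hyperbolic fundamental group if every null-homotopic loop of length L bounds a Lipschitz disc of area O(L+1). See [5, 7] and [6, III.Γ.2].

## 2. Straightening and slicing

Identify M with the compact manifold obtained by cutting off small horospherical neighbourhoods of the cusps, and write Γ = π₁M. The universal cover of M is ℍ³ minus the interiors of a Γ-invariant family of disjoint closed half-spaces and horoballs. We call these the *holes*; what matters is that they are convex. The manifold ℍ³/Γ is M with product ends attached, and it retracts to M by collapsing the ends onto ∂M.

Choose a smooth collar T = ∂M × [0,1] in M, with coordinates (p,t) and with ∂M = {t = 0}. Put t = 1 outside T. Choose also a Riemannian metric on ∂M, and call the length of a curve in this metric its *weight*. We require that

$$|dt|\cdot\|dp\|\le 1\quad\text{on }T. \tag{1}$$

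Here T has the hyperbolic metric, and ‖dp‖ is the operator norm with respect to the weight metric on ∂M. By compactness, (1) holds for any collar and any metric once that metric is scaled down enough.

Areas of maps are counted with multiplicity. A loop in ∂M is *essential* if it is not null-homotopic in ∂M.

**Lemma 3.** *Let F be a compact connected planar surface with boundary circles $c_0,\dots,c_n$. Let f: F → M send $c_1,\dots,c_n$ to essential loops in ∂M. Suppose that either*

*(a) $f(c_0)$ is also an essential loop in ∂M, in which case put k = 0; or*

*(b) $f(c_0)$ is a loop in M ∖ T made of k ≥ 3 geodesic segments.*

*Then f can be homotoped, keeping in ∂M the circles that lie there and fixing $c_0$ in case (b), so that:*

1. *the part of f lying in the interior of M is piecewise smooth and has area at most 2πn + πk;*
2. *f is transverse to some level {t = τ} with 0 < τ < 1, and the circles of $f^{-1}\{t=\tau\}$, mapped to ∂M by p∘f, have total weight at most 2πn + πk.*

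**Proof.** *Straightening.* Let v be an interior point of F in case (a), and a corner of $c_0$ in case (b). For each $c_i$ that maps to ∂M, draw a simple loop at v parallel to $c_i$, with these loops disjoint except at v. Join v to a point $v_i\in c_i$ by an arc across the annulus between the loop and $c_i$. This cuts F into one quadrilateral for each such $c_i$ and one remaining polygon.

In case (a) there are n+1 quadrilaterals and the polygon has n+1 sides. Here n ≥ 1, because ∂M is incompressible. In case (b) there are n quadrilaterals and the polygon has n+k sides. Subdivide all the pieces into triangles by diagonals.

Lift f to an equivariant map $\tilde f:\tilde F\to\mathbb H^3$. We define a new equivariant map, starting with the vertices. Send a lift ṽ of v to a point x outside the holes; in case (b), leave all corners of $c_0$ where $\tilde f$ puts them. The arc from v to $v_i$ lifts to an arc from ṽ to a lift of $c_i$, and $\tilde f$ maps that lift of $c_i$ into a hole B. Send the endpoint of the arc to the point y of B nearest to x. Extend equivariantly, making edges geodesic and triangles straight. (If the polygon is a bigon, collapse it onto a segment.)

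The quadrilateral at $c_i$ now has vertices x, y, βy, βx, where the element β ∈ Γ represented by $c_i$ preserves B. Since B is convex, it contains the segment [y, βy]. Since y and βy are the points of B nearest to x and βx, the angles of the quadrilateral at y and βy are at least π/2. So the angles of its two triangles sum to at least π, and its area is at most 2π − π = π.

Every triangle of the polygon also has area at most π. The total area is therefore at most (n+1)π + (n−1)π in case (a), and at most nπ + (n+k−2)π in case (b).

The straight-line homotopy from $\tilde f$ to the new map is equivariant. By convexity, it keeps each lifted boundary circle that starts in a hole inside that hole. Project to ℍ³/Γ and retract to M. This proves assertion 1.

*Slicing.* If ξ and η are tangent vectors at a point of T and dt(ξ) = 0, then (1) gives

$$|dp(\xi)|\,|dt(\eta)|\le|\xi\wedge\eta|.$$

Let W(τ) be the total weight of $f^{-1}\{t=\tau\}$. By this inequality and the coarea formula on each triangle,

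$$\int_0^1W(\tau)\,d\tau\le 2\pi n+\pi k .$$

By Sard's theorem, almost every τ is a regular value of t∘f on every cell. Some such τ has W(τ) ≤ 2πn + πk. ∎

We call the circles of $f^{-1}\{t=\tau\}$ *level curves*, and regard them as loops in ∂M by means of p∘f. They cut F into *low* regions, where t∘f ≤ τ, and *high* regions, where t∘f ≥ τ. Each level curve borders one region of each kind. A low region is mapped into ∂M by p∘f.

## 3. Fillings with heavy meridians

Identify ∂M with ∂H by φ. A *meridian* is an essential loop in ∂M, not necessarily simple, that is null-homotopic in H.

**Proposition 4.** *Suppose that (1) holds and that every meridian has weight at least μ, where μ > 2π. Then N satisfies the conclusions of Theorem 1.*

**Proof.** The kernel of π₁M → π₁N is normally generated by meridians. So if a loop γ in M is null-homotopic in N, there is a map of a planar surface to M that sends $c_0$ to γ and $c_1,\dots,c_n$ to meridians. Let n(γ) be the least possible n. It depends only on the free homotopy class of γ in M.

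Such a surface caps off to a disc in N. Hence every level curve arising below is null-homotopic in N.

### Step 1. Each component of H is π₁-injective

Call a loop in ∂M *bad* if it is null-homotopic in N but not in H. Every loop in H is homotopic into ∂H, so it suffices to show that there are no bad loops.

Otherwise, choose a bad loop γ with n = n(γ) least. Then n ≥ 1, as ∂M is incompressible. Apply Lemma 3(a) to a surface F realising n(γ), drawn in the plane with $c_0$ outermost. Among $c_0$ and the level curves, choose an innermost bad curve c. Let Q be the region just inside c. All other boundary curves of Q are null-homotopic in H.

If Q were low, then c would be null-homotopic in H too. So Q is high, and all its boundary curves are level curves. Cap off the inessential ones in M. Those that remain, apart from c, are meridians of total weight at most 2πn. Hence

$$n(c)\le 2\pi n/\mu<n,$$

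a contradiction.

From now on, therefore, *every level curve is null-homotopic in H, and every essential level curve has weight at least μ.*

### Step 2. π₁N is word hyperbolic

Extend the hyperbolic metric on M to a Riemannian metric on N. Fix finitely many piecewise geodesic based loops in M ∖ T that generate π₁M, and hence π₁N. By compactness, any loop of length L in N is homotopic to a product of O(L+1) of these loops and their inverses, through an annulus of area O(L+1). So it suffices to show that a loop γ in M ∖ T, made of k ≥ 3 geodesic segments and null-homotopic in N, bounds a disc of area O(k).

Apply Lemma 3(b) to a surface realising n = n(γ). The region Q containing $c_0$ is high, so its other boundary curves are level curves. By the definition of n(γ), at least n of them are essential. Thus nμ ≤ 2πn + πk, which gives

$$2\pi n+\pi k\le\frac{\pi\mu}{\mu-2\pi}\,k .$$

So the area of Q and the total weight of the level curves are both O(k).

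Each level curve bounds a disc in T ∪ H whose area is at most a fixed constant times its weight. Indeed, push the curve down the collar to ∂H, and then onto a spine graph of H by a fixed Lipschitz deformation retraction. This sweeps out area at most proportional to its weight. The resulting loop contracts within the graph, with zero area.

Capping Q with these discs gives the required disc.

### Step 3. N is irreducible

Suppose some embedded sphere in N bounds no ball. By making it transverse to a spine of H, we may assume that it meets H in discs. Choose such a sphere Σ with the least number m of discs, and let F = Σ ∩ M. Since M is irreducible, m ≥ 1.

If Σ is surgered along a disc, at least one of the two resulting spheres bounds no ball. Minimality therefore has three routine consequences.

(i) *Each curve of ∂F is essential in ∂M.* Otherwise, surger along an innermost disc in ∂M. One resulting sphere lies in H and so bounds a ball. The other meets H in m−1 discs.

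(ii) *F has no compressing disc.* Surgery along one would give two spheres, each with fewer than m discs.

(iii) *F has no boundary-compressing disc.* Otherwise, isotope Σ across it, pushing an essential arc of F into H. If the arc joins different discs, they merge and m drops. If not, Σ ∩ H becomes an annulus and m−1 discs, with at least one disc on each side of the annulus in Σ. The core of the annulus is null-homotopic in N, hence in H by Step 1. By the loop theorem, Σ ∩ H compresses in H, necessarily along this core. Surgery again gives two spheres, each with fewer than m discs.

Now apply Lemma 3(a) to the inclusion of F. There are at most 2π(m−1)/μ < m essential level curves. Each circle of ∂F lies in a low region. By (i), a low region containing exactly one such circle must have an essential level curve in its boundary. Distinct low regions share no level curve, so some low region contains two circles of ∂F.

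Join these two circles by an arc α in that region. The homotopy in Lemma 3 keeps ∂F in ∂M. Hence α, as an arc of the original embedded surface, is homotopic into ∂M relative to its endpoints.

The standard doubling argument now contradicts (ii) and (iii). Let DF ⊂ DM be the doubles along ∂M. The double of α is null-homotopic in DM. It is not null-homotopic in DF, since it crosses a circle of ∂F exactly once. By the loop theorem, DF has a compressing disc E.

Arrange that ∂E meets ∂F minimally, so that any arcs of ∂E in the two copies of F are essential, and make E transverse to ∂M. Each circle of E ∩ ∂M bounds a disc in the incompressible surface ∂M, and this disc misses ∂F by (i). So these circles can be removed by disc swaps. Then E itself, or an outermost half-disc of E, is a compressing or boundary-compressing disc for a copy of F. This is the contradiction.

### Step 4. The remaining conclusions

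Each component of H has positive genus, so π₁N is infinite by Step 1. A word hyperbolic group contains no ℤ², so N is atoroidal. If a closed irreducible Seifert fibred manifold has infinite fundamental group, that group contains ℤ². So N is not Seifert fibred. ∎

## 4. Proof of Theorem 1

**Lemma 5.** *On each component of ∂H, with its hyperbolic or flat metric, a shortest meridian is a simple closed geodesic that bounds a disc in H.*

**Proof.** Let Ŝ be the boundary of the universal cover of the handlebody. It is a planar surface, being the boundary of a thickened tree. Meridians are exactly the projections of essential loops in Ŝ. So a shortest meridian, of length ℓ say, lifts to closed geodesics that are shortest essential loops in Ŝ.

In nonpositive curvature, a nonconstant geodesic loop is essential. So is the loop formed by two distinct geodesic arcs with the same endpoints. The first fact shows that each lift is simple. If two distinct lifts met, they would cross at least twice, by planarity. On each lift take the shorter arc between two of the crossings. These arcs form an essential loop of length at most ℓ with a corner. It can be shortened, which is impossible.

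Thus the lifts are simple and pairwise disjoint or equal, so the meridian is a power of a simple closed geodesic. Free groups are torsion-free, so this geodesic is itself a meridian, and by minimality it is the one we started with. Dehn's lemma supplies the disc. ∎

**Proof of Theorem 1.** Choose any collar. Define weight to be ε times length, with ε > 0 small enough for (1). Let 𝒞 be the finite set of simple closed geodesics of length at most 2π/ε. If none of them bounds a disc in H, then by Lemma 5 the shortest meridian has weight μ > 2π. Proposition 4 applies. ∎

## 5. The explicit exceptional set

To prove Theorem 2, we only need a better collar.

**Lemma 6.** *Let 0 < θ < 1. The cusp truncation, collar and weight can be chosen so that (1) holds and every essential loop on a component of genus g has weight at least $2\pi\theta\,\ell/L_g$, where ℓ is the length of its geodesic representative.*

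**Proof.** *Cusps.* Place a cusp at ∞ in the upper half-space model, with height coordinate z and shortest translation of length 1. Associate to it the horoball {z > 1}. These horoballs, for all parabolic fixed points, are pairwise disjoint. Indeed, suppose the shortest parabolic at a second fixed point, 0, is ζ ↦ ζ/(cζ+1). Then its horoball has diameter 1/|c|, and Shimizu's lemma [15, II.C] says that discreteness forces |c| ≥ 1.

Choose a with 0 < a < 1−θ. Truncate the cusp at z = 1/a, and define the collar by t = (1/z − a)/θ. It lies in {z > 1}. Let p be vertical projection, and let weight be θ times length. Then |dt| = 1/(θz) and ‖dp‖ = θz, so (1) holds.

*Shadows.* Let S be a boundary component of genus g ≥ 2, and write $R=R_g$. Every embedded open disc in S has radius r ≤ R. For g ≥ 3, comparing areas gives cosh r ≤ 2g−1, so r < log(4g). For g = 2, Bavard's bound [3], cosh r ≤ 1/(2 sin(π/(12g−6))), gives r < 1.72.

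Let P ⊂ ℍ³ be a boundary plane covering S. Use coordinates (p,u), where p is the nearest point of P and u is the signed distance from P, positive on the side of M. The metric is $du^2+\cosh^2u\,ds_P^2$. The plane that meets the normal line at q ∈ P perpendicularly at height b has equation

$$\tanh u=\tanh b\,\cosh d(p,q).$$

Let P′ be another boundary plane, at distance δ > 0 from P, and let q ∈ P be the foot of their common perpendicular. The *shadow* of P′ is its orthogonal projection to P. Taking b = δ shows that the shadow is the open disc about q whose radius r satisfies cosh r = coth δ. Equivalently, $e^{-r}=\tanh(\delta/2)$. Taking b = δ/2 shows that the open half-space on P's side of the bisector of P and P′ is

$$\tanh u<e^{-r}\cosh d(p,q). \tag{2}$$

Different shadows on P are disjoint, because a normal ray that enters a half-space hole never leaves it. The group π₁S permutes the shadows, and no nontrivial element preserves a disc. So each shadow embeds in S, and r ≤ R.

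*The collar of S.* Let s(p) ∈ [0,R] be the distance from p to the complement of the union of the shadows. This is a 1-Lipschitz function that descends to S. Put

$$h(s)=e^{-R}\cosh(R-s)=\tfrac12\left(e^{-s}+e^{s-2R}\right),\qquad \sigma_0(p)=h(s(p)).$$

The function h is decreasing on [0,R].

For every shadow, with centre q and radius r, and every p ∈ P, we have $\sigma_0(p)\le e^{-r}\cosh d(p,q)$. If p is in that shadow, then d(p,q) = r − s, and the right side equals $\frac12(e^{-s}+e^{s-2r})\ge h(s)$. If p is outside it, the right side is at least $\frac12(1+e^{-2r})\ge h(0)$.

By (2), the region

$$\Omega_P=\{\,0\le\tanh u<\sigma_0(p)\,\}$$

lies on P's side of every bisector. So the regions $\Omega_P$ are pairwise disjoint, and each misses the half-spaces behind the other planes.

They also miss the cusp horoballs {z > 1}. In the cusp coordinates above, the hole behind P is a Euclidean half-ball disjoint from its unit translate, so its radius is at most 1/2. Hence the horoball is at distance at least log 2 from P. But on $\Omega_P$ we have tanh u < h(0) < 3/5 = tanh(log 2).

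The function log σ₀ has Lipschitz constant at most tanh R < 1. Smoothing it gives a smooth function σ on S with

$$\theta\sigma_0\le\sigma<\sigma_0,\qquad |d\log\sigma|\le1 .$$

Define the collar of S by t = (tanh u)/σ(p), and define the weight of a curve to be the integral of σ along it. By the above, all our collars are embedded and disjoint. Moreover ‖dp‖ = σ sech u, and

$$\sigma\,dt=\operatorname{sech}^2u\,du-\tanh u\;d\log\sigma .$$

Therefore

$$\sigma^2|dt|^2\le\operatorname{sech}^4u+\tanh^2u\,\operatorname{sech}^2u=\operatorname{sech}^2u,$$

and (1) holds.

*Weights on S.* The mean of h on [0,R] is

$$\kappa=\frac{1-e^{-2R}}{2R}=\frac{2\pi}{L_g}.$$

An essential loop c does not lie in a single shadow. Consider those maximal arcs of c inside shadows on which σ₀ drops below κ somewhere. There are finitely many, since each must reach a definite depth.

Lift one such arc to P, and let λ ≤ 2R be the distance between its endpoints. The arc has length at least λ, and s is at most the arclength from either endpoint. Since h decreases, the integral of σ₀ along the arc is at least

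$$2\int_0^{\lambda/2}h\ \ge\ \kappa\lambda .$$

On the rest of c we have σ₀ ≥ κ. Replacing each of these arcs by its chord therefore gives a homotopic loop of length at most $\kappa^{-1}\int_c\sigma_0$. That length is at least ℓ, so c has weight at least θκℓ. ∎

**Proof of Theorem 2.** Suppose that none of the listed geodesics bounds a disc in H. By Lemma 5, the shortest meridian on each component of genus g is strictly longer than $L_g$. For θ close enough to 1, Lemma 6 then gives the hypothesis of Proposition 4.

To compare the constants, note first that $L_2<22.4<22.5<\Lambda_2$. For g ≥ 3, put $x=((g+1)/(g-1))^{1/4}$. Then $x^2-x^{-2}=2/\sqrt{g^2-1}$ and $x+x^{-1}\ge2$, so

$$\Lambda_g\ \ge\ 4\pi\sqrt{g^2-1}\ >\ 4\pi\cdot\tfrac{144}{143}\log(4g)\ \ge\ L_g .$$

The middle inequality holds at g = 3, and its left side increases faster than its right side.

Finally, a closed hyperbolic surface of genus g has at most $3g-3+(g-1)e^{L+6}$ primitive closed geodesics of length at most L [8, 4.1.6 and 6.6.4]. Since $L_g=4\pi\log(4g)+o(1)$, this gives $O(g^{4\pi+1})$ curves. On a torus, the discs of radius 1/2 about the lattice points have disjoint interiors, so there are at most (4π+1)² slopes of length at most 2π. ∎
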